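\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bl}{\sigma_{\rm Bloch}}
\newcommand{\Hlim}{\mathop{\mathrm{H\mbox{-}lim}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\sc Boundary layer spectrum of periodic elliptic operators in general domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
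We study the eigenvalues of order $\e^{-2}$ of an elliptic operator with $\e$-periodic measurable coefficients in a bounded domain of $\R^d$, $d\ge2$, under the Dirichlet condition. Allaire and Conca showed that their rescaled limit consists of the Bloch spectrum and a boundary layer spectrum, and identified the latter for rectangular boxes. We solve the problem for all convex domains, and for all piecewise $C^1$ domains other than polyhedra with rational normals.

Unless the domain is such a polyhedron, the rescaled spectra converge to $[0,\infty)$ along the whole family $\e\to0$, and every compact subinterval of a Bloch gap contains a number of eigenvalues of exact order $\e^{1-d}$. For every rational polyhedron there is a medium for which this fails. We bound the rate of convergence, sharply for a class of polygons, and extend the convergence to almost periodic and stationary ergodic media.
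\end{abstract}

\tableofcontents

\section{Introduction}

We consider the high-frequency part of the spectrum of the operator $\A_\e=-\nabla\cdot a(x/\e)\nabla$, with periodic $a$, in a bounded domain $S$ with the Dirichlet condition. When the wavelength is comparable with the period, the natural object is the rescaled spectrum $\Sigma_\e=\e^2\Sp(\A_\e)$. Allaire and Conca \cite{AC} proved that its limit points form the union of two sets. The first is the Bloch spectrum, that is, the spectrum of the periodic operator in the whole space. The second, the boundary layer spectrum, comes from eigenfunctions that concentrate near $\partial S$. They computed it when $S$ is a box made of entire periodicity cells. For a general domain its description was left open, including the question of whether $\Sigma_\e$ has a limit at all.

We show that the box is exceptional. Let $S$ be convex or piecewise $C^1$. If $S$ is not a polyhedron whose faces all have rational normals, then $\Sigma_\e$ converges to $[0,\infty)$ for every periodic $a$. Thus the boundary layer spectrum contains all Bloch gaps, whichever sequence $\e\to0$ is taken. This applies to every domain with $C^1$ boundary. Conversely, for each rational polyhedron there are a smooth periodic medium and a sequence of periods along which an interval stays free of spectrum. For convex polyhedra we compute all subsequential limits, so the description is complete in the class of convex domains.

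Next we estimate the size of the holes in $\Sigma_\e$. For Lipschitz coefficients it is $O(\e^{1/3})$ in smooth domains. In a polygon with one side of badly approximable slope it is $O(\e)$, and this order is attained as soon as the Bloch spectrum has a gap. Finally, for $C^2$ domains we replace periodicity by almost periodicity or by ergodicity.

The question is relevant to photonic and phononic crystals, whose band gaps are computed for an infinite medium and used in finite samples. Our results say that a large sample with a curved clamped boundary has eigenfrequencies throughout every such gap.

Castro and Zuazua \cite{CZ} observed that every non-negative number is a limit point of $\Sigma_\e$ along a suitable sequence $\e\to0$. The sequence depends on the number, so this does not decide what happens along a prescribed sequence. Recently Cherkaev, Davies, Guenneau, Thalhammer and Wellander \cite{CDGTW} treated quasiperiodic operators in $C^2$ domains and proved that the boundary layer spectrum is contained in the spectra of limit operators attached to the boundary. We need a result in the opposite direction, namely that boundary eigenvalues are actually present.

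In unbounded geometries, Hempel and Kohlmann \cite{HK} showed that eigenvalues cross the gaps of a periodic Schr\"odinger operator as a dislocation is moved; see \cite{HKSV} for tubes. Gontier \cite{G} used spectral flow and rational approximation to prove that a periodic Schr\"odinger operator in a half-plane with an irrational normal has no gaps. The idea of moving the boundary comes from these works. Theorem \ref{th:half} below gives such a result for divergence-form operators with measurable coefficients in every dimension, and its first part needs no periodicity.

Our method is the one by which Cherdantsev, Piatnitski and Vel\v{c}i\'c \cite[Section 5.2]{CPV} found the limiting spectrum of high-contrast convolution type operators in a box. A pigeonhole argument and a commutator bound confine a quasi-mode to a cube of fixed size. The quasi-mode can then be moved between the large domain and a model domain which agrees with it in that cube. (A related localisation is used in the theory of limit operators \cite{LS}.) We apply this idea to the resolvent of the differential operator, which satisfies the same commutator bound as a convolution type operator. The resolvent is also monotone with respect to the domain, and this has two consequences. The two domains need only agree approximately. Moreover, a short argument with positive subspaces shows that a moving half-space picks up every positive number in its spectrum. In the counterexample for rational polyhedra we use soft inclusions in a stiff matrix, as in \cite{HL,Zh,CPV}.

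\medskip
{\bf Structure of the paper}

Section \ref{s2} contains the setting and the statements. In Section \ref{s3} we develop the localisation of quasi-modes, and in Section \ref{s4} we study half-spaces. The limiting spectrum in a bounded domain is found in Section \ref{s5}, and the rate of convergence is estimated in Section \ref{s6}. Section \ref{s7} deals with non-periodic media. Appendix \ref{aA} quantifies the dependence of the resolvent on the domain, and Appendix \ref{aB} collects two facts about lattice points.

\section{Problem setting and main results}\label{s2}

Throughout, $d\ge2$, $Y=(0,1)^d$, and $B_r(y)$ is the open ball of radius $r$ centred at $y$. Functions are real-valued, and $\|\cdot\|$, $(\cdot,\cdot)$ are the norm and the inner product of $L^2(\R^d)$. The symbol $\|\cdot\|$ also denotes the operator norm. Functions defined on a subset of $\R^d$ are extended by zero. For a unit vector $\nu$ and $y\in\R^d$ we put
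\[
\Pi(\nu,y):=\{x\in\R^d:\ (x-y)\cdot\nu<0\}.
\]

\begin{assumption}\label{ass}
The coefficient $a$ is a measurable field of symmetric matrices on $\R^d$, and for some $\alpha\in(0,1]$
\[
\alpha|\xi|^2\le a(x)\xi\cdot\xi\le\alpha^{-1}|\xi|^2\qquad\forall\,x,\xi\in\R^d.
\]
\end{assumption}

We call $a$ periodic if it is $\Z^d$-periodic. For an open set $U$, let $H_U$ be the self-adjoint operator in $L^2(U)$ generated by the form $\int a\nabla u\cdot\nabla v$ on $H^1_0(U)$. The Bloch spectrum of a periodic medium is $\Bl:=\Sp(H_{\R^d})$.

Let $S$ be a bounded Lipschitz domain and let $\A_\e=-\nabla\cdot a(x/\e)\nabla$ be the Dirichlet operator in $L^2(S)$. By rescaling,
\[
\Sigma_\e:=\e^2\Sp(\A_\e)=\Sp(H_{S/\e}).
\]
We write $N_\e(I)$ for the number of eigenvalues of $H_{S/\e}$ in an interval $I$, counted with multiplicity, and measure the holes in $\Sigma_\e$ by
\[
h_\e(\Lambda):=\max_{0\le\lambda\le\Lambda}\dist(\lambda,\Sigma_\e).
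\]
The notation $\Hlim\Sigma_\e=\Sigma$ means that every point of $\Sigma$ is the limit of a family $\lambda_\e\in\Sigma_\e$, and that all limit points of all such families belong to $\Sigma$. In particular, $\Hlim\Sigma_\e=[0,\infty)$ if and only if $h_\e(\Lambda)\to0$ for every $\Lambda$.

\begin{definition}
A unit vector $\nu$ is rational if $\nu=p/|p|$ for some $p\in\Z^d$ with coprime entries, and then we set $q(\nu):=|p|$. Otherwise $\nu$ is irrational and $q(\nu):=\infty$.

The domain $S$ is a rational polyhedron if $\partial S$ is contained in finitely many hyperplanes with rational normals. It is piecewise $C^1$ if $\partial S$ is the union of the closures of finitely many connected, relatively open sets, near each point of which $S$ is the subgraph of a $C^1$ function.
\end{definition}

A domain with $C^1$ boundary has every unit vector among its normals, and so it is never a rational polyhedron.

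We denote by $\gamma\in(0,1]$ the exponent of Lemma \ref{l:dom}, which depends only on $d$ and $\alpha$. If $a$ is Lipschitz continuous, we take $\gamma=1$ and allow constants to depend on its Lipschitz constant. With this convention, the constants $C$ in Theorems \ref{th:lip} and \ref{th:half}, in Sections \ref{s3} and \ref{s4}, and in Appendix \ref{aA} depend only on $d$ and $\alpha$.

\subsection{The limiting spectrum}

The following dichotomy is our main result.

\begin{theorem}\label{th:main}
Let $S$ be convex or piecewise $C^1$.
\begin{enumerate}[a.]
\item If $S$ is not a rational polyhedron, then for every periodic $a$
\[
\Hlim_{\e\to0}\Sigma_\e=[0,\infty).
\]
For every interval $I\subset(0,\infty)$ of positive length there is $c>0$ such that $N_\e(I)\ge c\,\e^{1-d}$ for all small $\e$. If $I$ is compact and disjoint from $\Bl$, then also $N_\e(I)\le C\e^{1-d}$.
\item If $S$ is a rational polyhedron, then there exist a smooth scalar periodic coefficient $a$, a non-empty open interval $I\subset(0,\infty)$ and a sequence $\e_k\to0$ such that $\Sigma_{\e_k}\cap I=\varnothing$ for all $k$.
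\end{enumerate}
\end{theorem}

For an arbitrary Lipschitz domain, let $q_*$ be the supremum of $q(\nu)$ over the outward normals $\nu$ at the points where $\partial S$ is differentiable.

\begin{theorem}\label{th:lip}
If $a$ is periodic, then
\[
\limsup_{\e\to0}h_\e(\Lambda)\le C(1+\Lambda)^2q_*^{-\gamma}.
\]
In particular, $\Hlim\Sigma_\e=[0,\infty)$ unless the normal to $\partial S$ takes only finitely many values, all of them rational.
\end{theorem}

The convex domains not covered by Theorem \ref{th:main}a are polyhedra. For them the answer has the same form as for the boxes in \cite{AC,CPV}. Every sequence $\e_k\to0$ has a subsequence to which the next statement applies.

\begin{theorem}\label{th:poly}
Let $a$ be periodic, and let $S$ be a convex polyhedron with vertices $v_i$ and open tangent cones $v_i+K_i$, $i=1,\dots,m$. If $\e_k\to0$ and $v_i/\e_k\to y_i$ in $\R^d/\Z^d$ for each $i$, then
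\[
\Hlim_{k\to\infty}\Sigma_{\e_k}=\bigcup_{i=1}^m\Sp(H_{y_i+K_i}).
\]
\end{theorem}

\subsection{Bounds on the rate of convergence}

Recall that a real number $\omega$ is badly approximable if $|\omega-m/k|\ge c/k^2$ for some $c>0$ and all integers $m$ and $k\ge1$. We call a unit vector badly approximable if the ratio of some two of its coordinates is.

\begin{theorem}\label{th:rate}
Let $a$ be periodic. The following bounds hold for all small $\e$.
\begin{enumerate}[a.]
\item If $\partial S$ is of class $C^{1,1}$, then $h_\e(\Lambda)\le C(1+\Lambda)^2\e^{\gamma/3}$.
\item If $\partial S$ contains a relatively open piece of a hyperplane with a badly approximable normal, then $h_\e(\Lambda)\le C(1+\Lambda)^2\e^{\gamma}$.
\item If $[0,\Lambda]\not\subset\Bl$, then $h_\e(\Lambda)\ge c\,\e^{d-1}$ for some $c>0$.
\end{enumerate}
\end{theorem}

For $d=2$ and Lipschitz coefficients, parts b and c give the exact order $h_\e(\Lambda)\asymp\e$. We do not know whether the exponent in part a is optimal.

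\subsection{Half-spaces and non-periodic media}

The source of the boundary eigenvalues is the following fact.

\begin{theorem}\label{th:half}
Let $\nu$ be a unit vector and $\Pi_t:=\{x:\ x\cdot\nu<t\}$.
\begin{enumerate}[a.]
\item Let $a$ be any coefficient satisfying Assumption \ref{ass}. For every $\lambda>0$ and $t_0\in\R$ there exists $t\in[t_0,t_0+C\lambda^{-1/2}]$ such that $\lambda\in\Sp(H_{\Pi_t})$.
\item If $a$ is periodic, then $\dist(\lambda,\Sp(H_{\Pi_t}))\le C(1+\lambda)^2q(\nu)^{-\gamma}$ for all $\lambda\ge0$ and $t\in\R$. In particular, $\Sp(H_{\Pi_t})=[0,\infty)$ if $\nu$ is irrational.
\end{enumerate}
\end{theorem}

We call $a$ almost periodic if it is a uniform limit of trigonometric polynomials. This includes continuous quasiperiodic coefficients. We call $a$ stationary ergodic if $a(x,\omega)=A(T_x\omega)$, where $(T_x)_{x\in\R^d}$ is a jointly measurable, measure-preserving, ergodic action on a countably generated probability space $(\Omega,\mathcal F,P)$, and Assumption \ref{ass} holds for all $\omega$ with the same $\alpha$.

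\begin{theorem}\label{th:erg}
Let $\partial S$ be of class $C^2$, and let $\Lambda>0$. If $a$ is almost periodic, then $h_\e(\Lambda)\to0$ as $\e\to0$. If $a$ is stationary ergodic, then $h_\e(\Lambda)\to0$ in probability.
\end{theorem}

\section{Localisation of quasi-modes}\label{s3}

No periodicity is assumed in this section. Put
\[
b(u,v):=\int_{\R^d}(a\nabla u\cdot\nabla v+uv),\qquad b[u]:=b(u,u).
\]
For an open set $U$ and $f\in L^2(\R^d)$, define $G_Uf\in H^1_0(U)$ by
\[
b(G_Uf,v)=(f,v)\qquad\forall\,v\in H^1_0(U).
\]
Thus $G_U$ equals $(H_U+1)^{-1}$ on $L^2(U)$ and vanishes on its orthogonal complement. All these operators act in the same space $L^2(\R^d)$. They satisfy $0\le G_U\le1$ and $\|G_Uf\|_{H^1}\le C\|f\|$. Since $(G_Uf,f)$ is the maximum of $2(f,v)-b[v]$ over $H^1_0(U)$, we have
\begin{equation}\label{mono}
U\subset U'\quad\Longrightarrow\quad G_U\le G_{U'}.
\end{equation}
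For two coefficients $a,a'$ satisfying Assumption \ref{ass}, subtracting the equations gives
\begin{equation}\label{coef}
\|G^a_U-G^{a'}_U\|\le C\|a-a'\|_{L^\infty}.
\end{equation}

The parameters $\lambda\ge0$ and $\mu\in(0,1]$ will always be related by $\mu=(1+\lambda)^{-1}$, so that $\lambda\in\Sp(H_U)$ if and only if $\mu\in\Sp(G_U)$. If $\inf\Sp(H_U)\le1$, which is the case for half-spaces and for $S/\e$ with small $\e$, then
\begin{equation}\label{conv}
\dist(\lambda,\Sp(H_U))\le2(1+\lambda)^2\dist(\mu,\Sp(G_U)).
\end{equation}
Indeed, if the point $\mu'\in\Sp(G_U)$ nearest to $\mu$ satisfies $|\mu'-\mu|\le\mu/2$, this follows from $|1/\mu-1/\mu'|=|\mu-\mu'|/(\mu\mu')$. Otherwise the right-hand side exceeds $1+\lambda$, and the left-hand side does not.

The first two lemmas are the counterparts for $G_U$ of the commutator bound and the pigeonhole argument of \cite[Section 5.2]{CPV}.

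\begin{lemma}\label{l:comm}
Let $\theta$ be a bounded Lipschitz function, and let the open sets $U,U'$ satisfy $U\cap W=U'\cap W$ for some open $W\supset\supp\theta$. Then, with $u=G_Uf$,
\[
\|\theta G_Uf-G_{U'}(\theta f)\|\le C\,\big\|\,|\nabla\theta|\,(|u|+|\nabla u|)\big\|.
\]
\end{lemma}
\begin{proof}
Multiplication by $\theta$ maps each of the spaces $H^1_0(U)$, $H^1_0(U')$ into the other. Hence $w:=\theta u-G_{U'}(\theta f)$ belongs to $H^1_0(U')$. For $v\in H^1_0(U')$ we have $b(u,\theta v)=(\theta f,v)$, and so
\[
b(w,v)=b(\theta u,v)-b(u,\theta v)=\int_{\R^d}(u\,a\nabla\theta\cdot\nabla v-v\,a\nabla u\cdot\nabla\theta).
\]
It remains to take $v=w$.
\end{proof}

We record two consequences. If a family of bounded Lipschitz functions satisfies $\sum_j|\nabla\theta_j|^2\le CL^{-2}$, then
\begin{equation}\label{sq}
\sum_j\|\theta_jG_Uf-G_U(\theta_jf)\|^2\le CL^{-2}\|f\|^2.
\end{equation}
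If $U\cap B_{2L}(y)=U'\cap B_{2L}(y)$ and $f$ vanishes outside $B_L(y)$, then
\begin{equation}\label{loc}
\|G_Uf-G_{U'}f\|\le CL^{-1}\|f\|.
\end{equation}
To see \eqref{loc}, take $\theta\in C_0^\infty(B_{2L}(y))$ with $\theta=1$ on $B_L(y)$ and $|\nabla\theta|\le C/L$. By the lemma, both $G_Uf$ and $G_{U'}f$ lie within $CL^{-1}\|f\|$ of $\theta G_Uf$.

\begin{definition}
A $\delta$-quasi-mode of $G_U$ at $\mu$ in a ball $B$ is a function $f\in L^2(B)$ with $\|f\|=1$ and $\|(G_U-\mu)f\|\le\delta$.
\end{definition}

The existence of such a function implies $\dist(\mu,\Sp(G_U))\le\delta$.

\begin{lemma}\label{l:pig}
If $\mu\in\Sp(G_U)$, then for every $L>0$ the operator $G_U$ has a $C/L$-quasi-mode at $\mu$ in some ball of radius $L$.
\end{lemma}
\begin{proof}
Choose $g\ne0$ with $\|(G_U-\mu)g\|\le\|g\|/L$. Take smooth functions $\theta_j$, each supported in a ball of radius $L$, with $\sum_j\theta_j^2=1$ and $\sum_j|\nabla\theta_j|^2\le CL^{-2}$. By \eqref{sq},
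\[
\sum_j\|(G_U-\mu)(\theta_jg)\|^2\le2\|(G_U-\mu)g\|^2+CL^{-2}\|g\|^2\le CL^{-2}\sum_j\|\theta_jg\|^2.
\]
Hence $\|(G_U-\mu)(\theta_jg)\|\le CL^{-1}\|\theta_jg\|$ for some $j$ with $\theta_jg\neq0$.
\end{proof}

\begin{lemma}\label{l:count}
Let $f_j$ be $\delta$-quasi-modes of $G_U$ at $\mu$ in $B_L(x_j)$, $j=1,\dots,N$, and let the balls $B_{2L}(x_j)$ be disjoint. Then the spectral subspace of $G_U$ for the interval $[\mu-\delta',\mu+\delta']$, where $\delta'=\delta+C/L$, has dimension at least $N$.
\end{lemma}
\begin{proof}
Put $r_j:=(G_U-\mu)f_j$. Take $\theta_j\in C_0^\infty(B_{2L}(x_j))$ with $0\le\theta_j\le1$, $\theta_j=1$ on $B_L(x_j)$ and $|\nabla\theta_j|\le C/L$. For every $g\in L^2(\R^d)$,
\[
(r_j,g)=(f_j,\theta_j(G_U-\mu)g)=(r_j,\theta_jg)+(f_j,\theta_jG_Ug-G_U(\theta_jg)).
\]
By \eqref{sq}, $\big(\sum_j(r_j,g)^2\big)^{1/2}\le\delta'\|g\|$. The $f_j$ are orthonormal, so by duality $\|(G_U-\mu)f\|\le\delta'\|f\|$ on their span. No non-zero $f$ with this property is orthogonal to the spectral subspace in question.
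\end{proof}

We now compare a domain with a half-space to which it is only close.

\begin{definition}
An open set $U$ is $(L,\eta)$-flat at $(y,\nu)$ if
\[
\Pi(\nu,y-\eta\nu)\cap B_L(y)\ \subset\ U\cap B_L(y)\ \subset\ \Pi(\nu,y+\eta\nu).
\]
\end{definition}

\begin{lemma}\label{l:flat}
If $U$ is $(2L,\eta)$-flat at $(y,\nu)$ and $f\in L^2(B_L(y))$, then
\[
\|G_Uf-G_{\Pi(\nu,y)}f\|\le C(L^{-1}+\eta^\gamma)\|f\|.
\]
\end{lemma}
\begin{proof}
Put $V_\pm:=\Pi(\nu,y\pm\eta\nu)$ and $U':=V_-\cup(U\cap B_{2L}(y))$. Both $U'$ and $\Pi(\nu,y)$ contain $V_-$ and are contained in $V_+$. By \eqref{mono} and Lemma \ref{l:dom},
\[
\|G_{U'}-G_{\Pi(\nu,y)}\|\le\|G_{V_+}-G_{V_-}\|\le C\eta^\gamma.
\]
The sets $U$ and $U'$ agree in $B_{2L}(y)$, so \eqref{loc} completes the proof.
\end{proof}

\section{Spectrum of the half-space operators}\label{s4}

\subsection{Proof of Theorem \ref{th:half}a}

We may assume $t_0=0$. The first Dirichlet eigenvalue of $-\nabla\cdot a\nabla$ in a ball of diameter $M$ is at most $CM^{-2}$. We can therefore choose $M=C\lambda^{-1/2}$ and an open ball $B\subset\{0<x\cdot\nu<M\}$ whose first eigenvalue $\lambda_B$ is less than $\lambda$.

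Write $G_t:=G_{\Pi_t}$. This family is non-decreasing by \eqref{mono}, and continuous in norm by Lemma \ref{l:dom}. Suppose that $\mu\notin\Sp(G_t)$ for all $t\in[0,M]$. By compactness there is $\delta>0$ with $\dist(\mu,\Sp(G_t))\ge\delta$ for all these $t$. The spectral projections $P_t$ of $G_t$ for $(\mu,\infty)$ are then continuous in norm. Put $X:=\Ran P_0$.

\medskip
\noindent{\bf Step 1.} We show that $P_tX=\Ran P_t$ for all $t\in[0,M]$. For $w\in X$, monotonicity gives
\begin{equation}\label{below}
\delta\|w\|^2\le((G_0-\mu)w,w)\le((G_t-\mu)w,w)\le((G_t-\mu)P_tw,P_tw)\le\|P_tw\|^2.
\end{equation}
Hence $P_tX$ is a closed subspace of $\Ran P_t$.

Assume that the claim holds for some $s$, and that $\|P_t-P_s\|\le\kappa$, where $\kappa(1+\delta^{-1/2})<1$. Let $g\in\Ran P_t$ be orthogonal to $P_tX$. Choose $w\in X$ with $P_sw=P_sg$. By \eqref{below}, $\|w\|\le\delta^{-1/2}\|g\|$. Then
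\[
0=(g,P_tw)=\|g\|^2+(g,(P_s-P_t)g)+(g,(P_t-P_s)w)\ge(1-\kappa-\kappa\delta^{-1/2})\|g\|^2.
\]
So $g=0$, and the claim holds for $t$. It is true for $t=0$, and by uniform continuity we reach any $t\le M$ in finitely many steps.

\medskip
\noindent{\bf Step 2.} Let $e$ be the normalised ground state of $H_B$. By Step 1 there is $w\in X$ with $P_Mw=P_Me$. The function $g:=e-w$ lies in the kernel of $P_M$, and hence $((G_M-\mu)g,g)\le0$.

On the other hand, $\Pi_0$ and $B$ are disjoint open subsets of $\Pi_M$, so $G_M\ge G_{\Pi_0\cup B}=G_0+G_B$. Since $w\in L^2(\Pi_0)$ and $e\in L^2(B)$, we get
\[
((G_M-\mu)g,g)\ge((G_0-\mu)w,w)+\frac1{1+\lambda_B}-\frac1{1+\lambda}>0.
\]
This contradiction proves the theorem. \hfill$\square$

\subsection{Quasi-modes near a flat boundary}

\begin{proposition}\label{p:edge}
Let $a$ satisfy Assumption \ref{ass}. For every unit vector $\nu$, every $\mu\in(0,1)$ and every $L>0$ there exists $y\in\R^d$ such that $G_{\Pi(\nu,y)}$ has a $C/L$-quasi-mode at $\mu$ in $B_L(y)$.
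\end{proposition}
\begin{proof}
Put $\ell:=L/3$. By Theorem \ref{th:half}a and Lemma \ref{l:pig}, for some $t$ and $z$ the operator $G_{\Pi_t}$ has a $C/\ell$-quasi-mode in $B_\ell(z)$. If $|z\cdot\nu-t|>2\ell$, we move $t$ towards $z\cdot\nu$ until $|z\cdot\nu-t|=2\ell$. This does not change $\Pi_t\cap B_{2\ell}(z)$, so by \eqref{loc} it only affects the constant. Now let $y$ be the orthogonal projection of $z$ onto $\partial\Pi_t$. Then $\Pi_t=\Pi(\nu,y)$ and $B_\ell(z)\subset B_L(y)$.
\end{proof}

In a periodic medium this quasi-mode can be translated by lattice vectors. The accuracy with which it can be placed on a given hyperplane is measured by
\[
D_\nu(L):=\sup_{z\in\R^d}\ \min\{|(n-z)\cdot\nu|:\ n\in\Z^d,\ |n-z|\le L\},\qquad L\ge\sqrt d.
\]

\begin{proposition}\label{p:key}
Let $a$ be periodic, $L\ge\sqrt d$, and let $U$ be $(3L,\eta)$-flat at $(x,\nu)$. Then for every $\mu\in(0,1)$ the operator $G_U$ has a $\delta$-quasi-mode at $\mu$ in $B_{2L}(x)$, with
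\[
\delta=C\big(L^{-1}+\eta^\gamma+D_\nu(L)^\gamma\big).
\]
If moreover $\inf\Sp(H_U)\le1$, then
\begin{equation}\label{master}
\dist(\lambda,\Sp(H_U))\le C(1+\lambda)^2\big(L^{-1}+\eta^\gamma+D_\nu(L)^\gamma\big)\qquad\forall\,\lambda\ge0.
\end{equation}
\end{proposition}
\begin{proof}
Let $y$ and the quasi-mode $f$ be given by Proposition \ref{p:edge}. By the definition of $D_\nu$, applied to $z=x-y$, there is $n\in\Z^d$ such that $y':=y+n$ satisfies
\[
|y'-x|\le L,\qquad|(y'-x)\cdot\nu|\le D_\nu(L).
\]
By periodicity, $f(\cdot-n)$ is a $C/L$-quasi-mode of $G_{\Pi(\nu,y')}$ in $B_L(y')\subset B_{2L}(x)$. The set $U$ is $(2L,\eta+D_\nu(L))$-flat at $(y',\nu)$, so Lemma \ref{l:flat} gives the first claim. The bound \eqref{master} follows from \eqref{conv} for $\lambda>0$, and by continuity for $\lambda=0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th:half}b.} Apply \eqref{master} to $U=\Pi_t$ with $\eta=0$, let $L\to\infty$, and use Lemma \ref{l:lat}a. \hfill$\square$

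\section{The limiting spectrum in a bounded domain}\label{s5}

In this section and the next, $a$ is periodic.

\subsection{Proof of Theorem \ref{th:lip}}

Let $\partial S$ be differentiable at $x_0$, with outward normal $\nu$. For fixed $L$ and $\eta>0$, the set $S/\e$ is $(3L,\eta)$-flat at $(x_0/\e,\nu)$ for all small $\e$. By \eqref{master},
\[
\limsup_{\e\to0}h_\e(\Lambda)\le C(1+\Lambda)^2\big(L^{-1}+\eta^\gamma+D_\nu(L)^\gamma\big).
\]
We let $\eta\to0$ and $L\to\infty$, use Lemma \ref{l:lat}a, and take the infimum over $x_0$. For the last assertion, note that only finitely many unit vectors have $q(\nu)$ below a given bound. \hfill$\square$

\begin{remark}
Theorem \ref{th:lip} also holds for locally periodic coefficients $A(x,x/\e)$, where $x\mapsto A(x,\cdot)$ is continuous with values in $L^\infty$. Indeed, the proof of Lemma \ref{l:comm} is unchanged if the coefficient, as well as the domain, is modified outside $W$. Together with \eqref{coef}, this allows us to freeze the slow variable at $x_0$ in the ball $B_{4L}(x_0/\e)$.
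\end{remark}

\subsection{Proof of Theorem \ref{th:main}a}

We start with a geometric observation.

\begin{lemma}\label{l:geo}
Let $S$ be convex or piecewise $C^1$, and not a rational polyhedron. For every $Q>0$ there is a point $x_0\in\partial S$ with outward normal $\nu$ such that $q(\nu)>Q$ and, near $x_0$,
\[
S=\{x_0+x'+t\nu:\ x'\perp\nu,\ t<\varphi(x')\},
\]
where the Lipschitz constant of $\varphi$ on $\{|x'|<r\}$ tends to zero as $r\to0$.
\end{lemma}
\begin{proof}
Let $S$ be piecewise $C^1$. If the normal on a connected $C^1$ piece takes only rational values, then it is constant, being continuous with countable range. The piece then lies in a hyperplane with a rational normal. This cannot happen for all pieces, so one of them contains a point with an irrational normal. This point has the required properties.

Let $S$ be convex. At a point of differentiability of $\partial S$ the representation holds with a concave $\varphi$ such that $\nabla\varphi(0)=0$. The supergradients of $\varphi$ tend to zero at the origin, which gives the claim about the Lipschitz constant. Further, $\overline S$ is the intersection of its supporting half-spaces at such points. Indeed, if $x\notin\overline S$, the open segments joining $x$ to points of $S$ meet $\partial S$ in a non-empty relatively open set. This set contains a point of differentiability, and the tangent hyperplane there separates $x$ from $S$. If all these normals satisfied $q(\nu)\le Q$, they would be finite in number and rational, and $S$ would be a rational polyhedron.
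\end{proof}

We now prove the lower bound on $N_\e(I)$, which implies the convergence of $\Sigma_\e$. Fix $\lambda$ in the interior of $I$. Choose $\delta\in(0,\mu)$ so small that $1/\mu'-1\in I$ whenever $|\mu'-\mu|\le\delta$.

Let $C_0$ be a large constant depending only on those in Proposition \ref{p:key} and Lemma \ref{l:count}. By Lemmas \ref{l:geo} and \ref{l:lat}a we can choose first $x_0$ and $\nu$, and then $L$ and $\eta>0$, so that
\[
C_0\big(L^{-1}+\eta^\gamma+D_\nu(L)^\gamma\big)\le\delta.
\]
Take $r>0$ so small that the representation of Lemma \ref{l:geo} holds in $B_{2r}(x_0)$, with Lipschitz constant at most $\eta/(3L)$. For small $\e$, the set $S/\e$ is then $(3L,\eta)$-flat at $(x/\e,\nu)$ for every $x\in\partial S\cap B_r(x_0)$. Among these points we can select at least $c\,\e^{1-d}$ whose mutual distances exceed $8L\e$. Proposition \ref{p:key} provides a quasi-mode near each of them. By Lemma \ref{l:count}, with $2L$ in place of $L$, the operator $G_{S/\e}$ has at least $c\,\e^{1-d}$ eigenvalues in $[\mu-\delta,\mu+\delta]$. Hence $N_\e(I)\ge c\,\e^{1-d}$.

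The upper bound is given by the next proposition, which holds for every Lipschitz domain.

\begin{proposition}\label{p:up}
If $I\subset[0,\infty)$ is a compact interval disjoint from $\Bl$, then $N_\e(I)\le C\e^{1-d}$ for $\e\le1$.
\end{proposition}
\begin{proof}
Put $U:=S/\e$, and let $\delta>0$ be the distance from $\{(1+\lambda)^{-1}:\lambda\in I\}$ to $\Sp(G_{\R^d})$. Fix $\lambda\in I$ and note that $\mu\ge\delta$, because $0\in\Sp(G_{\R^d})$. It is enough to bound the dimension of the spectral subspace $E$ of $G_U$ for $[\mu-\delta/2,\mu+\delta/2]$.

Let $\rho(x):=\dist(x,\R^d\setminus U)$ and $\theta:=\min\{1,(\rho/L-1)_+\}$. We apply Lemma \ref{l:comm} with $U'=\R^d$ and $W=U$. For $f\in E$ and $L=L(\delta)$ large enough,
\[
\delta\|\theta f\|\le\|(G_{\R^d}-\mu)(\theta f)\|\le(\delta/2+C/L)\|f\|\le\tfrac34\delta\|f\|.
\]
Hence $\|f\|_{L^2(T)}\ge\|f\|/4$, where $T:=\{x\in U:\rho(x)<2L\}$. Also $f\in H^1_0(U)$ and $b[f]\le2\delta^{-1}\|f\|^2$.

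The layer $T$ is covered by at most $C(s,L)\e^{1-d}$ cubes of a grid of side $s$. If $f\in E$ has zero mean on each of them, then the Poincar\'e inequality gives $\|f\|_{L^2(T)}\le Cs\delta^{-1/2}\|f\|$. For small $s=s(\delta)$ this forces $f=0$. So $\dim E$ does not exceed the number of cubes.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}b}

Let $\partial S$ be contained in the hyperplanes $\{p_j\cdot x=c_j\}$, $j=1,\dots,m$, with $p_j\in\Z^d\setminus\{0\}$. By Dirichlet's theorem there are integers $R_k\to\infty$ with $\dist(R_kc_j,\Z)\to0$ for every $j$. Put $\e_k:=1/R_k$ and $U_k:=R_kS$.

Choose a closed ball $K\subset Y$ on which none of the functions $p_j\cdot x$ takes an integer value. For large $k$, none of the balls $K+n$, $n\in\Z^d$, meets $\partial U_k$. So each of them is either contained in $U_k$ or disjoint from it. We discard the finitely many other values of $k$.

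Let $\lambda_K$ be the first Dirichlet eigenvalue of $-\Delta$ in $K$. Let $a_\Theta$ be equal to $1$ on $K+\Z^d$ and to $\Theta\ge1$ elsewhere. The following is a form of the gap-opening mechanism of \cite{HL,Zh}.

\begin{lemma}\label{l:cell}
There exist $\Theta\geq1$ and $\lambda_*>\lambda_K$ such that
\[
\int_Ya_\Theta|\nabla u|^2\ge\lambda_*\int_Yu^2
\]
for every $u\in H^1(Y)$ which either has zero mean or vanishes on $K$.
\end{lemma}
\begin{proof}
Otherwise there are functions $u_n$, all of the same one of the two types, with $\int_Yu_n^2=1$ and $\int_Ya_n|\nabla u_n|^2\le\lambda_K+1/n$. A subsequence converges weakly in $H^1(Y)$ and strongly in $L^2(Y)$ to a function $u$ of that type. It has norm one and is constant on the connected set $Y\setminus K$. Hence $u=c+z$, where $c\in\R$, $z\in H^1_0({\rm int}\,K)$ and $\int|\nabla z|^2\le\lambda_K$.

If $u$ vanishes on $K$, then $c=0$ by the equality of traces on $\partial K$, and so $u=0$, which is impossible. If $u$ has zero mean, then $1=\int z^2-(\int z)^2$, and
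\[
\lambda_K\int z^2\le\int|\nabla z|^2\le\lambda_K\Big(\int z^2-\Big(\int z\Big)^2\Big).
\]
So $z$ is a ground state in $K$ with zero integral. This is impossible too, since a ground state does not change sign.
\end{proof}

Take a slightly smaller concentric ball $K'\subset K$ with $\lambda_{K'}<\lambda_*$. Let $a$ be a smooth scalar periodic function with $a\ge a_\Theta$ and $a=1$ on $K'$. Let $N$ be the number of balls $K+n$ contained in $U_k$.

The translates of the ground state of $K'$ to these balls span an $N$-dimensional space on which the Rayleigh quotient of $H_{U_k}$ equals $\lambda_{K'}$. So $H_{U_k}$ has at least $N$ eigenvalues in $[0,\lambda_{K'}]$. Now let $u\in H^1_0(U_k)$ have zero mean on each of the $N$ corresponding cells $Y+n$. In every other cell $u$ vanishes on $K+n$. Summing the inequality of Lemma \ref{l:cell} over all cells, we obtain $\int a|\nabla u|^2\ge\lambda_*\|u\|^2$. So $H_{U_k}$ has at most $N$ eigenvalues below $\lambda_*$. Therefore $I=(\lambda_{K'},\lambda_*)$ does not meet $\Sigma_{\e_k}$. \hfill$\square$

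\begin{remark}
The same two bounds, applied to the quasiperiodic problems on $Y$, show that $I$ lies in a gap of $\Bl$. In particular, the hypothesis of Theorem \ref{th:rate}c is satisfied by some smooth coefficients.
\end{remark}

\subsection{Proof of Theorem \ref{th:poly}}

The argument follows the one for boxes in \cite[Section 5.2]{CPV}. Put $U_k:=S/\e_k$ and $V_{i,k}:=v_i/\e_k+K_i$. Choose $n_{i,k}\in\Z^d$ with $v_i/\e_k-n_{i,k}\to y_i$ in $\R^d$. By \eqref{shift},
\begin{equation}\label{cone}
\|G_{V_{i,k}-n_{i,k}}-G_{y_i+K_i}\|\to0,
\end{equation}
and by periodicity $G_{V_{i,k}-n_{i,k}}$ is unitarily equivalent to $G_{V_{i,k}}$.

Let $\mu\in\Sp(G_{y_i+K_i})$. By Lemma \ref{l:pig}, this operator has a $C/L$-quasi-mode in some ball $B_L(z)$. The ball $B_{2L}(z+n_{i,k})$ stays at a bounded distance from $v_i/\e_k$, so for large $k$ the sets $U_k$ and $V_{i,k}$ agree in it. By \eqref{cone} and \eqref{loc},
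\[
\limsup_{k\to\infty}\dist(\mu,\Sp(G_{U_k}))\le C/L.
\]
As $L$ is arbitrary, the first inclusion follows.

Conversely, let $\mu_k\in\Sp(G_{U_k})$ and $\mu_k\to\mu>0$ along a subsequence. Fix a large $L$. Lemma \ref{l:pig} gives $C/L$-quasi-modes of $G_{U_k}$ at $\mu_k$ in balls $B_L(z_k)$. Once $C/L<\mu_k$, these balls meet $U_k$.

Consider those hyperplanes containing facets of $S$ whose dilates meet $B_{2L}(z_k)$. Some point of $S$ lies within $4L\e_k$ of all of them. There are finitely many families of such hyperplanes, and $\overline S$ is compact. Hence for large $k$ they have a common point in $\overline S$, and therefore a common vertex $v_i$. (If the family is empty, any vertex will do.) The inequalities associated with the remaining facets hold throughout the ball. So $U_k$ and $V_{i,k}$ agree in $B_{2L}(z_k)$. By \eqref{loc} and \eqref{cone}, $\mu$ lies within $C/L$ of $\bigcup_i\Sp(G_{y_i+K_i})$. It remains to let $L\to\infty$. \hfill$\square$

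\section{Rate of spectral convergence}\label{s6}

\noindent{\bf Proof of Theorem \ref{th:rate}.}
For part a, fix a badly approximable unit vector $\nu$, for example the one parallel to $(\sqrt2,1,0,\dots,0)$. Let $x_0$ maximise $x\cdot\nu$ over $\overline S$. Then $\nu$ is the outward normal at $x_0$, and $S$ is $(r,Cr^2)$-flat at $(x_0,\nu)$ for small $r$. Hence $S/\e$ is $(3L,C\e L^2)$-flat at $(x_0/\e,\nu)$ whenever $\e L$ is small. By \eqref{master} and Lemma \ref{l:lat}b,
\[
h_\e(\Lambda)\le C(1+\Lambda)^2\big(L^{-1}+(\e L^2)^\gamma+L^{-\gamma}\big),
\]
and we take $L=\e^{-1/3}$.

For part b, let $x_0$ be an interior point of the flat piece and $\nu$ its outward normal. Then $S/\e$ is $(3L,0)$-flat at $(x_0/\e,\nu)$ with $L=c/\e$, and we apply \eqref{master} and Lemma \ref{l:lat}b again.

For part c, take a compact interval $I\subset[0,\Lambda]\setminus\Bl$ of positive length. By Proposition \ref{p:up}, it contains at most $C\e^{1-d}$ points of $\Sigma_\e$. So it has a subinterval of length $2c\,\e^{d-1}$ free of them. \hfill$\square$

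\section{Almost periodic and random media}\label{s7}

Here the quasi-mode of Proposition \ref{p:edge} cannot be moved by a lattice. We use the curvature of $\partial S$ to show that the dilated boundary passes through a suitable piece of the medium.

\medskip
\noindent{\bf Proof of Theorem \ref{th:erg}.}
The function $\lambda\mapsto\dist(\lambda,\Sigma_\e)$ is $1$-Lipschitz. By \eqref{conv}, it is therefore enough to fix $\mu\in(0,1)$ and $\delta\in(0,1)$ and to prove that
\begin{equation}\label{goal}
\dist(\mu,\Sp(G_{S/\e}))\le C\delta
\end{equation}
for all small $\e$ (in the random case, with probability tending to one), where $C$ is independent of $\delta$. Put $L:=1/\delta$ and $\eta:=\delta^{1/\gamma}$.

\medskip
\noindent{\bf Step 1.} Let $x_0$ be a point of $\partial S$ farthest from the origin, and let $\nu$ be the outward normal there. The principal curvatures at $x_0$ do not vanish. So we can choose a neighbourhood $\Gamma$ of $x_0$ in $\partial S$ on which the Gauss map is injective. We take it so small that, for small $\e$, the set $S/\e$ is $(4L,\eta)$-flat at $(x/\e,\nu)$ for all $x\in\Gamma$.

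Let $\sigma$ be the normalised surface measure on $\Gamma$. For $\xi\ne0$ the function $x\mapsto\xi\cdot x$ has at most two critical points on $\Gamma$, so the image of $\sigma$ under it is absolutely continuous. By the Riemann--Lebesgue lemma,
\begin{equation}\label{RL}
\widehat\sigma(\xi/\e):=\int_\Gamma e^{i\xi\cdot x/\e}\,d\sigma(x)\to0\qquad\forall\,\xi\ne0.
\end{equation}

\noindent{\bf Step 2.} For a coefficient $a$ define
\[
\Phi(a):=\inf\big\{\|(G^a_{\Pi(\nu,0)}-\mu)f\|:\ f\in L^2(B_{2L}(0)),\ \|f\|=1\big\}.
\]
Let $y$ be the point given by Proposition \ref{p:edge}. If $|y'-y|<\eta$, then $B_L(y)\subset B_{2L}(y')$, and $\|G_{\Pi(\nu,y)}-G_{\Pi(\nu,y')}\|\le C\delta$ by Lemma \ref{l:dom}. So there is a constant $C_1$, depending only on $d$ and $\alpha$, such that for every $a$
\begin{equation}\label{open}
\Phi(a(\cdot+y'))\le C_1\delta\quad\mbox{for all $y'$ in some ball.}
\end{equation}
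By Lemma \ref{l:flat}, the bound \eqref{goal} holds as soon as $\Phi(a(\cdot+x/\e))<2C_1\delta$ for some $x\in\Gamma$. Thus, with
\[
g(y):=\big(2C_1\delta-\Phi(a(\cdot+y))\big)_+,
\]
it suffices to show that $\int_\Gamma g(x/\e)\,d\sigma(x)$ has a positive limit.

\medskip
\noindent{\bf Step 3.} Let $a$ be almost periodic. By \eqref{coef}, $\Phi$ is Lipschitz continuous with respect to the uniform norm. Hence $g$ is almost periodic. It is non-negative and, by \eqref{open}, not identically zero, so its mean value is positive. Approximating $g$ uniformly by trigonometric polynomials and using \eqref{RL}, we see that $\int_\Gamma g(x/\e)\,d\sigma$ converges to this mean value.

Let $a$ be stationary ergodic. Then $g(y)=F(T_y\omega)$, where $F(\omega):=(2C_1\delta-\Phi(a(\cdot,\omega)))_+$. This function is bounded. It is measurable, because the infimum defining $\Phi$ can be taken over a countable dense set, and $\omega\mapsto G^{a(\cdot,\omega)}_{\Pi(\nu,0)}f$ is a pointwise limit of Galerkin approximations. By \eqref{open}, for every $\omega$ there is $y$ with rational coordinates such that $F(T_y\omega)>0$. Since the action preserves $P$, it follows that $\mathbf EF>0$.

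Let $m$ be the spectral measure of $F-\mathbf EF$ for the unitary group generated by $T_x$. By ergodicity $m(\{0\})=0$. By \eqref{RL} and dominated convergence,
\[
\mathbf E\,\Big|\int_\Gamma F(T_{x/\e}\omega)\,d\sigma(x)-\mathbf EF\Big|^2=\int_{\R^d}|\widehat\sigma(\xi/\e)|^2\,dm(\xi)\to0.
\]
So the integral converges in probability to $\mathbf EF>0$. \hfill$\square$

\appendix

\section{Dependence of the resolvent on the domain}\label{aA}

The use of Hardy's inequality to obtain boundary decay and spectral stability for measurable coefficients is due to Davies \cite{D}. We include a short proof of the version needed here. For an open convex set $V\ne\R^d$ put $\rho(x):=\dist(x,\R^d\setminus V)$ and $V_\eta:=\{\rho>\eta\}$. Hardy's inequality for convex sets, see \cite[Chapter 3]{BEL}, reads
\begin{equation}\label{hardy}
\int_V\frac{v^2}{\rho^2}\le4\int_V|\nabla v|^2\qquad\forall\,v\in H^1_0(V).
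\end{equation}

\begin{lemma}\label{l:dom}
There exist $\gamma\in(0,1)$ and $C$, depending only on $d$ and $\alpha$, such that
\[
\|G_V-G_{V_\eta}\|\le C\eta^\gamma\qquad\forall\,\eta>0.
\]
If $a$ is Lipschitz continuous and $V$ is a half-space, this holds with $\gamma=1$ and with $C$ depending also on the Lipschitz constant.
\end{lemma}
\begin{proof}
We may assume $\eta\le1$. Let $\|f\|=1$ and $u:=G_Vf$, and define
\[
F(r):=\int_{V\cap\{\rho<r\}}\Big(|\nabla u|^2+\frac{u^2}{\rho^2}\Big),\qquad\chi_r:=\min\{1,(2-\rho/r)_+\}.
\]
By \eqref{hardy}, $F\le C$. The function $G_{V_\eta}f$ is the $b$-orthogonal projection of $u$ onto $H^1_0(V_\eta)$, and this space contains $(1-\chi_{2\eta})u$. Therefore
\[
0\le((G_V-G_{V_\eta})f,f)=\min_{v\in H^1_0(V_\eta)}b[u-v]\le b[\chi_{2\eta}u]\le CF(4\eta).
\]
It remains to prove that $F(r)\le Cr^\gamma$.

Testing the equation for $u$ with $\chi_r^2u$, we obtain
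\[
b[\chi_ru]=(f,\chi_r^2u)+\int u^2\,a\nabla\chi_r\cdot\nabla\chi_r\le2rF(2r)^{1/2}+4\alpha^{-1}\big(F(2r)-F(r)\big).
\]
By \eqref{hardy} applied to $\chi_ru$, we have $F(r)\le5\alpha^{-1}b[\chi_ru]$. Hence
\[
F(r)\le\vartheta F(2r)+Cr,\qquad\vartheta:=\frac{20}{20+\alpha^2}<1.
\]
Choose $\gamma\in(0,1)$ with $2^\gamma\vartheta<1$. For $r\le1$ the function $\Psi(r):=r^{-\gamma}F(r)$ satisfies $\Psi(r)\le2^\gamma\vartheta\,\Psi(2r)+C$. It is bounded for $r\ge1$, and so by iteration it is bounded for all $r>0$.

If $a$ is Lipschitz and $V$ is a half-space, the standard difference quotient estimate gives $\|u\|_{H^2(V)}\le C$. By the trace theorem, the integral of $|\nabla u|^2$ over each hyperplane $\{\rho=s\}$, $s>0$, is at most $C$. Together with the one-dimensional Hardy inequality on $(0,r)$, this yields $F(r)\le Cr$.
\end{proof}

If $|y|\le\eta$, then $V_\eta\subset V\cap(V+y)\subset V$, and the same is true with $V$ and $V+y$ interchanged. So by \eqref{mono} and the lemma,
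\begin{equation}\label{shift}
\|G_V-G_{V+y}\|\to0\quad\mbox{as }y\to0.
\end{equation}

\section{Lattice points near a hyperplane}\label{aB}

Both statements below are classical.

\begin{lemma}\label{l:lat}
\begin{enumerate}[a.]
\item For every unit vector $\nu$ one has $\lim_{L\to\infty}D_\nu(L)\le1/q(\nu)$.
\item If $\nu$ is badly approximable, then $D_\nu(L)\le C(\nu)/L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $z\in\R^d$, fix $n_0\in\Z^d$ with $|z-n_0|\le\sqrt d$.

a. The function $D_\nu$ is non-increasing. The group $\{n\cdot\nu:n\in\Z^d\}$ equals $q(\nu)^{-1}\Z$ if $\nu$ is rational, and is dense in $\R$ otherwise. So for every $s>1/q(\nu)$ there is a finite set $Z\subset\Z^d$ such that each point of $[-\sqrt d,\sqrt d]$ lies within $s$ of some $m\cdot\nu$, $m\in Z$. We take $n=n_0+m$ with a suitable $m\in Z$. This shows that $D_\nu(L)\le s$ for large $L$.

b. Let $\omega=\nu_i/\nu_j$ be badly approximable, and let $Q\ge1$ be an integer. By Dirichlet's theorem there is a reduced fraction $m/k$ with $1\le k\le Q$ and $|k\omega-m|\le1/Q$. The hypothesis gives $k\ge cQ$. For $0\le l<k$, the numbers $l\omega$ lie within $1/Q$ of the numbers $lm/k$, which exhaust $k^{-1}\Z$ modulo one. Hence there are integers $0\le l<Q$ and $l'$ with
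\[
|l\omega+l'-(z-n_0)\cdot\nu/\nu_j|\le C/Q,
\]
and necessarily $|l'|\le CQ$. With $e_i,e_j$ the coordinate vectors, the point $n=n_0+le_i+l'e_j$ satisfies $|n-z|\le CQ$ and $|(n-z)\cdot\nu|\le C/Q$. For large $L$ we take $Q$ to be the integer part of $L/C$. For bounded $L$ the claim follows from $D_\nu\le\sqrt d$.
\end{proof}

\end{document}
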